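\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Quantitative Homogenization for Combustion]
{A Short Proof of Quantitative Homogenization \\ for Combustion in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zlato\v s on the algebraic
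rate of homogenization for reaction-diffusion equations with random ignition
reactions in dimensions $d\le 3$ and convex initial sets, with a somewhat better
exponent. The only results on these equations that we quote are deterministic
bounds on the spreading and the width of fronts. In particular, the fluctuation
estimate and the existence of front speeds, which the original proof imports
from earlier work, are proved here as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The normalized temperature $u\in[0,1]$ of a burning random medium is commonly
described by
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u,\omega)
\end{equation}
on $(0,\infty)\times\bbR^d$. Here $\omega$ ranges over a probability space
$(\Omega,\mathcal F,\bbP)$ and $f$ is an \emph{ignition reaction}, so it
vanishes at low temperatures and at $u=1$.

When $f$ depends only on $u$, a large burnt region expands with the same
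asymptotic speed in all directions \cite{AW}. When $f$ is random, one expects
a deterministic speed $c^*(e)$ that depends on the normal $e$ to the front. That
is, the functions $u_\eps(t,x,\omega):=u(\eps^{-1}t,\eps^{-1}x,\omega)$, which
solve
\begin{equation}\label{1.2}
(u_\eps)_t=\eps\Delta u_\eps+\eps^{-1}f(\eps^{-1}x,u_\eps,\omega),
\end{equation}
should approach as $\eps\to0$ the characteristic function of a set that grows
with normal velocity $c^*$. If this set starts from an open convex $A$, then at
time $t$ it is (see \cite{LZ})
\begin{equation}\label{1.3}
\Theta^{A,c^*}(t):=\Big\{x\in\bbR^d\,\Big|\,
x\cdot e<\sup_{y\in A}y\cdot e+c^*(e)t\ \text{ for all }e\in\bbS^{d-1}\Big\}.
\end{equation}

In dimensions $d\le3$, such homogenization was proved by Lin and Zlato\v s
\cite{LZ} for isotropic media, and by Zhang and Zlato\v s \cite{ZZ1} for media
that have a finite range of dependence or are well approximated by such media.
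Both works rest on a deterministic theorem of Zlato\v s \cite{Z}: ignition fronts
have bounded width when $d\le3$, although not always when $d\ge4$. An algebraic
rate of convergence for convex $A$ was then obtained in \cite{ZZ2}.

The proof in \cite{ZZ2}, which is the only one we know of, has two layers. The
first is a quantitative theory of solutions that start from half-spaces. It is
imported from Sections 3--6 of \cite{ZZ1}, where a method of Armstrong and
Cardaliaguet \cite{AC} is adapted to \eqref{1.1}. (For a recent development of
that method for curvature flows, see Fischer and Ingmanns \cite{FI}.) The second
layer passes from half-spaces to convex sets. It constructs a perturbed set and
a perturbed speed whose evolution satisfies an interior ball condition, and then
follows this evolution in short time steps. Our purpose is to replace both layers
by short arguments.

We keep the hypotheses of \cite{ZZ2}, which we now recall.

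\begin{definition}\label{D.1}
Let $\{\Upsilon_y\}_{y\in\bbR^d}$ be measure-preserving bijections of $\Omega$
with $\Upsilon_y\circ\Upsilon_z=\Upsilon_{y+z}$. A \emph{stationary reaction} is a
function $f:\bbR^d\times[0,1]\times\Omega\to[0,\infty)$ that is measurable in
$\omega$ and satisfies $f(x,u,\Upsilon_y\omega)=f(x+y,u,\omega)$. Its
\emph{range of dependence} is the infimum of those $r$ for which the families
$\{f(x,u,\cdot)\}_{x\in U,\,u\in[0,1]}$ and $\{f(x,u,\cdot)\}_{x\in V,\,u\in[0,1]}$
are independent whenever $d(U,V)\ge r$.
\end{definition}

\begin{itemize}
\item[\textbf{(H1)}] $f$ is a stationary reaction, $M$-Lipschitz in $x$ and in $u$
for some $M\ge1$. For some $\theta_1\in(0,\frac12)$, $m_1>1$, and $\alpha_1>0$, it
vanishes when $u\in[0,\theta_1]\cup\{1\}$, while on $[1-\theta_1,1)$ it is
non-increasing in $u$ and at least $\alpha_1(1-u)^{m_1}$.
\smallskip
\item[\textbf{(H2)}] $d\le3$, \textbf{(H1)} holds, and $f$ is \emph{pure ignition}.
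The latter means that with
$\theta_{x,\omega}:=\sup\{\theta\,|\,f(x,\cdot,\omega)=0\text{ on }[0,\theta]\}$,
for each $\zeta>0$ we have
\[
\inf\{f(x,\theta_{x,\omega}+\zeta,\omega)\,|\,(x,\omega)\in\bbR^d\times\Omega,\
\theta_{x,\omega}+\zeta<1-\theta_1\}>0 .
\]
\end{itemize}
An infinite range of dependence is allowed under two further hypotheses.
\begin{itemize}
\item[\textbf{(H3)}] For some $m_3\ge1$ and $\alpha_3>0$, we have
$f(x,u-\zeta,\omega)-f(x,u,\omega)\ge\alpha_3\zeta^{m_3}$ for all $x$, $\omega$,
$u\in[1-\frac{\theta_1}2,1]$, and $\zeta\in(0,\frac{\theta_1}2]$.
\smallskip
\item[\textbf{(H4)}] For some $m_4,n_4,\alpha_4>0$ and every $n\ge n_4$, some
stationary reaction $f_n$ with range of dependence at most $n$ satisfies
$\|f_n-f\|_\infty\le\alpha_4n^{-m_4}$.
\end{itemize}

For $U\subseteq\bbR^d$ and $r>0$, let $B_r(U):=\{x\,|\,d(x,U)<r\}$ and
$U^0_r:=\{x\in U\,|\,d(x,\partial U)>r\}$. Also let
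$\Gamma_{u_\eps,\theta}(t,\omega):=\{x\,|\,u_\eps(t,x,\omega)\ge\theta\}$, and
\begin{equation}\label{1.4}
\gamma:=\frac1{m_1}\qquad\text{or}\qquad
\gamma:=\min\Big\{\frac1{m_1},\frac{m_4}{m_3+m_4}\Big\},
\end{equation}
according to whether we assume a finite range of dependence or
\textbf{(H3)--(H4)}.

\begin{theorem}\label{T.1}
Assume \textbf{(H2)}, and either that $f$ has a finite range of dependence or that
\textbf{(H3)--(H4)} hold. Then there is a Lipschitz $c^*:\bbS^{d-1}\to(0,\infty)$
with the following property. Let $A\subseteq\bbR^d$ be open, bounded, and convex,
let $\nu>0$ and $0<\sigma<\min\{\frac\gamma8,\nu\}$, and let $u_\eps$ solve
\eqref{1.2} with
\begin{equation}\label{1.5}
(1-\theta_1)\chi_{A^0_{\eps^\nu}}\le u_\eps(0,\cdot,\omega)\le\chi_{B_{\eps^\nu}(A)}.
\end{equation}
For any $\theta\in(0,1)$ and $T_0>0$, there are
$C_0=C_0(M,\theta_1,m_1,\alpha_1,\theta)$ and $\eps_0>0$ such that for each
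$\eps\in(0,\eps_0]$, on an event of probability at least
$1-\exp(-\eps^{-2\sigma})$ we have
\[
\big(\Theta^{A,c^*}(t)\big)^0_{\eps^\sigma}\subseteq\Gamma_{u_\eps,\theta}(t,\omega)
\subseteq B_{\eps^\sigma}\big(\Theta^{A,c^*}(t)\big)
\qquad\text{for all }t\in[C_0\eps,T_0].
\]
\end{theorem}

\noindent{\it Remarks.} 1. The main theorem of \cite{ZZ2} is this statement with
\[
\sigma=\min\Big\{\frac1{16m_1},\frac{m_4}{8m_3+16m_4},\frac\nu2\Big\}
\]
(without the middle term when the range of dependence is finite), and with $C_0$
allowed to depend on $A$. This $\sigma$ is less than $\min\{\frac\gamma8,\nu\}$, so
Theorem \ref{T.1} contains that result. The larger range of $\sigma$ is only a
by-product, and we do not expect it to be sharp.
\smallskip

2. The number $\eps_0$ depends on $f$ only through the constants in \textbf{(H1)},
the constants $\mu,\kappa$ in Theorem \ref{T.2} below, and either the range of
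dependence or the constants in \textbf{(H3)--(H4)}.
\smallskip

The proof works with the times at which the front arrives at points of $\bbR^d$,
and the simplification has three sources.

First, one comparison lemma covers changes of the initial set, restarts at later
times, and changes of the medium. Its barrier, a solution that is slightly sped up
and lifted, is a device in the spirit of Fife and McLeod \cite{FM} that is also
used in \cite{ZZ1,ZZ2}.

Second, we obtain the fluctuation estimate by revealing finitely many rounded
values of the reaction. The filtration then consists of finite partitions, and no
equation with a modified reaction is ever solved, so both cases of Theorem
\ref{T.1} are treated at once. Revealing the medium along the advancing front is
the idea of \cite{ACS,AC}, which builds on Kesten's martingale method \cite{K}.
Deducing the front speeds from near-additivity of mean arrival times follows
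\cite{AC,ZZ1} (see also \cite{GG} for lattice growth models).

Third, the limiting arrival time is a convex function. We replace it by its
inf-convolution \cite{Mo}, a standard tool in error estimates for Hamilton-Jacobi
equations (compare \cite{CL,CDI}), and descend along the gradient. Each step uses
a half-space solution as a local barrier, as in \cite{ZZ2}. But the geometric
construction of \cite{ZZ2} is replaced by the one-line inequality \eqref{5.7}, and
all times are handled simultaneously.

\subsection{Organization of the Paper}
Section \ref{S2} states the deterministic theorem that we quote and derives the
basic properties of arrival times. The comparison lemma is in Section \ref{S3},
the fluctuation estimate and the construction of $c^*$ are in Section \ref{S4},
and Theorem \ref{T.1} is proved in Section \ref{S5}.

\section{Preliminaries and Notation}\label{S2}

We assume the hypotheses of Theorem \ref{T.1} on $f$ throughout. Until Section
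\ref{S5}, solutions have continuous initial data and values in $[0,1]$, and $C$
denotes large constants that depend only on $f$ and may change from line to line.
Note that each point of $\bbR^d$ is within distance $1$ of $\bbZ^d$.

\subsection{Deterministic Estimates}
Let $F_0$ be the largest $M$-Lipschitz function on $[0,1]$ with
$F_0(u)\le\alpha_1(1-u)^{m_1}\chi_{[1-\theta_1,1]}(u)$, so that $f\ge F_0$. The next
theorem is the only result on \eqref{1.1} that we use without proof, apart from
standard parabolic theory. It concerns one $\omega$ at a time. Part (i) is a
classical spreading estimate, while (ii) and (iii) express the bounded width
theorem of \cite{Z}. The form below is that of Lemmas 2.1, 2.2, and 2.4 and Remark
2 after Definition 2.3 in \cite{ZZ1}, and it is also an input in \cite{ZZ2}.

\begin{theorem}[\cite{Z,ZZ1}]\label{T.2}
There are $\theta^*\in(0,\frac{\theta_1}4]$ and $R_0,C_1\ge1$, depending only on
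$M,\theta_1,m_1,\alpha_1$, and there are $\mu,\kappa>0$, such that the following
holds. For each non-empty $S\subseteq\bbR^d$ there is a smooth $u_{0,S}$ with
\begin{equation}\label{2.1}
\Delta u_{0,S}+F_0(u_{0,S})\ge0\qquad\text{and}\qquad
(1-\theta^*)\chi_S\le u_{0,S}\le(1-\theta^*)\chi_{B_{R_0}(S)}.
\end{equation}
If $u$ solves \eqref{1.1} with any $\omega$ and any such initial datum, then
$u_t\ge0$, and for all $t\ge0$ and $x\in\bbR^d$:
\begin{itemize}
\item[(i)] if $u(t,x)\ge1-\theta^*$, then $u(t+C_1(1+|y-x|),y)\ge1-\theta^*$ for all $y$;
\item[(ii)] if $u(t,x)\ge\zeta$ with $\zeta\in(0,\frac12)$, then $u(t,y)\ge1-\theta^*$
for some $y$ with $|y-x|\le\mu^{-1}(1+|\ln\zeta|)$;
\item[(iii)] if $u(t,x)\in[\theta^*,1-\theta^*]$ and $t\ge\kappa$, then $u_t(t,x)\ge\mu$.
\end{itemize}
\end{theorem}

We also need two standard consequences of the maximum principle.

\begin{lemma}\label{L.loc}
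Let $W\le1$ be continuous on $[0,t]\times\overline{B_r(x)}$ and $C^{1,2}$ at positive
times. If $W(0,\cdot)\le0$, and $W_t\le\Delta W+MW$ wherever $W>0$, then
$W(t,x)\le6e^{2Mt-r/2}$.
\end{lemma}

\begin{proof}
The function $b(s,y):=2e^{2Ms-r/2}\sum_{i=1}^d\cosh(y_i-x_i)$ satisfies
$b_s\ge\Delta b+Mb$. It is at least $1$ when $|y-x|=r$, because then
$|y_i-x_i|\ge\frac r2$ for some $i$. Hence $W\le b$.
\end{proof}

\begin{lemma}\label{L.heat}
There is $C_2=C_2(M,\theta_1,m_1,\alpha_1)$ such that if $\zeta\in(0,1)$,
$t=C_2\zeta^{1-m_1}$, and a solution $w$ to \eqref{1.1} has $w(0,\cdot)\ge1-\theta_1$
on $B_{6Mt}(x)$, then $w(t,x)\ge1-\zeta$.
\end{lemma}

\begin{proof}
The solution of $U'=\alpha_1(1-U)^{m_1}$ with $U(0)=1-\theta_1$ is a subsolution to
\eqref{1.1}. So Lemma \ref{L.loc} applies to $U-w$, and
\[
1-w(t,x)\le1-U(t)+6e^{-t}\le(\alpha_1(m_1-1)t)^{-1/(m_1-1)}+6e^{-t}.
\]
This is at most $\zeta$ when $C_2$ is large.
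\end{proof}

\subsection{Arrival Times}
For each non-empty $S$, fix $u_{0,S}$ as in \eqref{2.1}, let $u_S$ be the
corresponding solution, and define the \emph{arrival time}
\[
T_S(x,\omega):=\min\{t\ge0\,|\,u_S(t,x,\omega)\ge1-\theta^*\}.
\]
It is measurable in $\omega$ because $u_S$ is a limit of Picard iterates and is
monotone in $t$. We often omit $\omega$ from the notation.

\begin{lemma}\label{L.T}
The following hold for each $\omega$.
\begin{itemize}
\item[(a)] $|T_S(x)-T_S(y)|\le C_1(1+|x-y|)$. The set $\{T_S=0\}$ is independent of
$\omega$, contains $S$, and is contained in $B_{R_0}(S)$.
\item[(b)] If $S'\subseteq S$, then $T_S\le T_{S'}+C$. This holds for any choice of
the two initial data, even if $S'=S$.
\item[(c)] If $0\le s\le T_S(x)$, then $T_S(y)\le s$ for some $y$ with
$|y-x|\le C(1+T_S(x)-s)$. In particular, $d(x,S)\le C(1+T_S(x))$.
\item[(d)] If $u_S(t,x)\ge\zeta$ with $\zeta\in(0,\frac12)$, then
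$T_S(x)\le t+C(1+|\ln\zeta|)$.
\item[(e)] If $\zeta\in(0,1)$ and $t\ge T_S(x)+C_3\zeta^{1-m_1}$, then
$u_S(t,x)\ge1-\zeta$. Here $C_3=C_3(M,\theta_1,m_1,\alpha_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem \ref{T.2}(i) and \eqref{2.1} give (a). They also give
$u_S(C_1(1+R_0),\cdot)\ge u_{0,S'}$ when $S'\subseteq S$, which implies (b). Part (d)
follows from Theorem \ref{T.2}(i,ii), and (e) from Theorem \ref{T.2}(i) and Lemma
\ref{L.heat}.

For (c), let $t:=T_S(x)-s$, $r:=4Mt+6$, and $W:=u_S(s+\cdot,\cdot)-\theta^*$. The
constant $\theta^*$ solves \eqref{1.1} and $W(t,x)>\frac12>6e^{-3}$, so Lemma
\ref{L.loc} shows that $u_S(s,\cdot)>\theta^*$ somewhere in $\overline{B_r(x)}$. Now
use Theorem \ref{T.2}(ii).
\end{proof}

\section{A Comparison Lemma}\label{S3}

Let $L_0$ be a sufficiently large constant, depending only on $f$. To each
$L\ge L_0$ we associate
\[
\eta:=L^{-\gamma},\qquad\tau:=L^{1-\gamma},\qquad
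\delta:=\begin{cases}\eta/L&\text{in the finite range case,}\\
\alpha_3\eta^{m_3}&\text{under \textbf{(H3)--(H4)}.}\end{cases}
\]
Then $\eta^{1-m_1}\le\tau$ by \eqref{1.4}, and $\delta\le M\eta$ because $f$ is
$M$-Lipschitz. We say that $\omega$ and $\omega'$ \emph{agree at} $y$ if
$|f(y,\cdot,\omega)-f(y,\cdot,\omega')|\le\delta$ on $[0,1]$.

The next lemma says that a solution which starts behind $u_S$ cannot get ahead of it
by more than time $C\tau$ within time $L$. The two media only need to agree at points
that $u_S$ has not yet reached at the start and that the other solution ignites.

\begin{lemma}\label{L.comp}
Let $T:=T_S(\cdot,\omega)$ and $s\ge0$. Let $w$ solve \eqref{1.1} with $\omega'$ in place
of $\omega$, and let $w(t_1,x)\ge4\eta$ for some $t_1\in[0,L]$. Assume that at each
$y\in\overline{B_{6ML}(x)}$ with $T(y)>s$,
\begin{itemize}
\item[(i)] $w(0,y)\le\eta$, and
\item[(ii)] either $\omega$ and $\omega'$ agree at $y$, or $w(\cdot,y)\le\theta_1$ on $[0,t_1]$.
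\end{itemize}
Then $T(x)\le s+t_1+C\tau$.
\end{lemma}

\begin{proof}
Let $K:=3M/\mu$ and $s_1:=s+\kappa+C_3\tau$, and on $[0,t_1]\times\overline{B_{6ML}(x)}$
define
\[
v(t,y):=u_S(s_1+(1+K\eta)t,y,\omega),\qquad
\bar v:=v+\eta\Big(1+\frac tL\Big),\qquad W:=w-\bar v .
\]
If $T(y)\le s$, then $\bar v(\cdot,y)\ge1$ by Lemma \ref{L.T}(e). This and (i) give
$W(0,\cdot)\le0$.

Now consider a point $(t,y)$ with $W>0$, so that $T(y)>s$ and $\bar v<w\le1$. There we have
\[
W_t-\Delta W-MW\le f(y,\bar v,\omega')-f(y,v,\omega)-K\eta\,(u_S)_t-\frac\eta L=:Q,
\]
and we claim that $Q\le0$. This is clear if $\bar v\le\theta_1$. Otherwise
$v>\theta_1-2\eta\ge\theta^*$ and $w>\theta_1$, so (ii) gives
\[
Q\le f(y,\bar v,\omega)-f(y,v,\omega)+\delta-K\eta\,(u_S)_t-\frac\eta L .
\]
If $v\le1-\theta^*$, then $Q\le2M\eta+\delta-K\mu\eta\le0$ by Theorem \ref{T.2}(iii). If
$v>1-\theta^*$, then the monotonicity of $f$ near $1$, and \textbf{(H3)} when it is
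assumed, give
\[
f(y,\bar v,\omega)-f(y,v,\omega)\le f(y,\bar v,\omega)-f(y,\bar v-\eta,\omega)
\le\frac\eta L-\delta,
\]
so again $Q\le0$.

Lemma \ref{L.loc} now yields $W(t_1,x)\le6e^{-L}\le\eta$, and therefore $v(t_1,x)\ge\eta$.
By Lemma \ref{L.T}(d) and $\eta t_1\le\tau$, we get
$T(x)\le s_1+(1+K\eta)t_1+C\ln L\le s+t_1+C\tau$.
\end{proof}

\begin{corollary}\label{C.comp}
Let $T:=T_S(\cdot,\omega)$ and $T':=T_{S'}(\cdot,\omega')$, and let $s\ge0$ and
$0\le s'\le T'(x)\le L$. Assume that each $y\in B_{7ML}(x)$ with $T(y)>s$ satisfies
$T'(y)>s'$, and that $\omega$ and $\omega'$ agree at each such $y$ with
$T'(y)\le T'(x)+\tau$. Then
\[
T(x)-s\le T'(x)-s'+C\tau .
\]
\end{corollary}

\begin{proof}
We apply Lemma \ref{L.comp} with $w:=u_{S'}(s'+\cdot,\cdot,\omega')$, $t_1:=T'(x)-s'$, and
$s+\tau$ in place of $s$. Let $y\in\overline{B_{6ML}(x)}$ have $T(y)>s+\tau$. If
$w(0,y)>\eta$, then Theorem \ref{T.2}(ii) gives $y'$ with $|y'-y|\le C\ln L$ and
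$T'(y')\le s'$. But then $T(y')\le s$, so $T(y)\le s+C\ln L\le s+\tau$, a contradiction.
This proves (i). If $w(t,y)>\theta_1$ for some $t\le t_1$, then $T'(y)\le T'(x)+\tau$ by
Lemma \ref{L.T}(d), which proves (ii).
\end{proof}

Let $C_4:=\max\{L_0,2C_1\}$ and $R:=8MC_4$. If $l\ge1$ and $d(x,S')\le l$, then
$T_{S'}(x)\le C_4l$. So we can use Corollary \ref{C.comp} with $L:=C_4l$, $\omega'=\omega$,
$s':=0$, and $s:=C+\sup_{S'\cap B_{Rl}(x)}T_S$, its hypothesis being a consequence of Lemma
\ref{L.T}(a). We obtain the \emph{restart inequality}
\begin{equation}\label{3.1}
T_S(x)\le T_{S'}(x)+\sup_{S'\cap B_{Rl}(x)}T_S+Cl^{1-\gamma}
\qquad\text{when $l\ge1$ and $d(x,S')\le l$.}
\end{equation}

\section{Fluctuations and Front Speeds}\label{S4}

\begin{proposition}\label{P.fluct}
If $l\ge1$ and $d(x,S)\le l$, then
\[
\bbP\big[\,|T_S(x)-\bbE[T_S(x)]|>Cl^{1-\gamma/4}\,\big]\le2\exp(-l^{\gamma/2}).
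\]
\end{proposition}

\begin{proof}
Replacing $S$ by $S\cap B_{Rl}(x)$ changes $T_S(x)$ by at most $Cl^{1-\gamma}$, due to
\eqref{3.1} and Lemma \ref{L.T}(b). So we may assume that $S$ is bounded. Let $T:=T_S$ and
$L:=C_4l$, so that $T(x,\cdot)\le L$, and let $N:=\lceil L/\tau\rceil$.

\smallskip
\emph{Step 1: Rounding the medium.}
There is a stationary reaction $g$ with $\|g-f\|_\infty\le\frac\delta4$ and range of
dependence at most $n:=\lceil C\tau\rceil$. Indeed, in the finite range case we take
$g:=f$. In the other case we take $g:=f_n$, which works because \eqref{1.4} gives
$\tau^{-m_4}\le\eta^{m_3}$. Let $q:=\frac\delta{10M}$, let $[y]$ be a point of $q\bbZ^d$
nearest to $y$, and define
\[
\xi(y,\omega):=\big(\lfloor q^{-1}g([y],jq,\omega)\rfloor\big)_{0\le j\le1/q}.
\]
Write $\xi_U$ for the restriction of $\xi(\cdot,\omega)$ to $U$. If $U,V$ are bounded, then
$\xi_U$ and $\xi_V$ take finitely many values, and they are independent when
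$d(U,V)\ge n+2$. Moreover, if $\xi(y,\omega)=\xi(y,\omega')$, then
$|f(y,\cdot,\omega)-f(y,\cdot,\omega')|\le5Mq+\frac\delta2=\delta$, so $\omega$ and $\omega'$
agree at $y$.

\smallskip
\emph{Step 2: Revealing the medium.}
We define finite partitions $\calP_0,\dots,\calP_N$ of $\Omega$, starting with
$\calP_0:=\{\Omega\}$. For $E\in\calP_k$, let
\[
U_k(E):=U_{k-1}(\hat E)\cup\{y\,|\,T(y,\omega)\le(k+1)\tau\text{ for some }\omega\in E\},
\]
where $\hat E\in\calP_{k-1}$ is the cell containing $E$ (the first set is omitted when
$k=0$). This set is bounded by Lemma \ref{L.T}(c). We get $\calP_{k+1}$ by splitting each
$E\in\calP_k$ according to the value of $\xi_{U_k(E)}$. By induction, $E$ and all its pieces
are events determined by $\xi_{U_k(E)}$.

We claim that if $\omega,\omega'\in E\in\calP_k$, then
\begin{equation}\label{4.1}
T(y,\omega)\le T(y,\omega')+C\tau\qquad\text{whenever }T(y,\omega')\le(k+1)\tau .
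\end{equation}
By Lemma \ref{L.T}(c), there is $y'$ with $|y'-y|\le C\tau$ and
$T(y',\omega')\le(T(y,\omega')-2\tau)_+$. By Lemma \ref{L.T}(a), it suffices to prove
\eqref{4.1} at $y'$. If $T(y',\omega')=0$, then $T(y',\omega)=0$. Otherwise
$0<T(y',\omega')\le(k-1)\tau\le L$. Since $\omega$ and $\omega'$ agree on
$U_{k-1}(\hat E)\supseteq\{T(\cdot,\omega')\le k\tau\}$, Corollary \ref{C.comp} with $S'=S$
and $s=s'=0$ then applies at $y'$ and proves the claim.

Applying \eqref{4.1} to $E$ and to the cells of $\calP_0,\dots,\calP_{k-1}$ that contain it,
we see that
\begin{equation}\label{4.2}
T(\cdot,\omega)\le k\tau+C\tau\quad\text{on }U_k(E),\qquad\text{for all }\omega\in E\in\calP_k.
\end{equation}

\smallskip
\emph{Step 3: One round of revealing matters little.}
Fix $E\in\calP_k$ with $k<N$, and let $U:=U_k(E)$ and $V:=B_{7ML}(x)\setminus B_{n+2}(U)$. We
claim that
\begin{equation}\label{4.3}
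T(x,\omega)\le T(x,\omega')+C\tau\qquad
\text{if }\omega,\omega'\in E\text{ and }\xi_V(\omega)=\xi_V(\omega').
\end{equation}
If $T(x,\omega')\le k\tau$, this follows from \eqref{4.1}. Otherwise let $s':=k\tau$. By
\eqref{4.2} and Lemma \ref{L.T}(a), there is $s=k\tau+C\tau$ such that $T(\cdot,\omega)\le s$
on $B_{n+2}(U)$. So each $y\in B_{7ML}(x)$ with $T(y,\omega)>s$ lies in $V$. Hence $\omega$ and
$\omega'$ agree at $y$, and $T(y,\omega')>s'$ because $y\notin U$. Corollary \ref{C.comp} now
gives \eqref{4.3}.

For each value that $\xi_V$ takes on $E$, pick one $\omega'\in E$ with this value. Let $Y$ be
the function of $\xi_V$ that equals $T(x,\omega')$ at that value and vanishes at all
remaining values. Then $|T(x,\cdot)-Y|\le C\tau$ on $E$ by \eqref{4.3}, and $Y$ is
independent of $\xi_U$. So if $E'$ is either $E$ or one of its pieces, and $\bbP[E']>0$, then
\begin{equation}\label{4.4}
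\big|\,\bbE[T(x,\cdot)\,|\,E']-\bbE[Y]\,\big|\le C\tau .
\end{equation}

\smallskip
\emph{Step 4: The martingale.}
Let $X_k:=\bbE[T(x,\cdot)\,|\,\calP_k]$. Almost surely, $|X_{k+1}-X_k|\le C\tau$ by
\eqref{4.4}, and $|T(x,\cdot)-X_N|\le C\tau$ by \eqref{4.1} and $T(x,\cdot)\le N\tau$.
Azuma's inequality gives
\[
\bbP[\,|X_N-X_0|>\lambda\,]\le2\exp\Big(-\frac{\lambda^2}{CN\tau^2}\Big)
\]
for all $\lambda>0$. Since $N\tau^2\le Cl^{2-\gamma}$, it remains to take $\lambda$ to be a
large multiple of $l^{1-\gamma/4}$.
\end{proof}

We next identify the mean when $S$ is a half-space.

\begin{proposition}\label{P.half}
There is a Lipschitz $c^*:\bbS^{d-1}\to[C^{-1},C]$ such that if $H$ is a closed half-space
with outer unit normal $e$, $l\ge1$, and $d(x,H)\le l$, then
\[
\bbP\Big[\,\Big|T_H(x)-\frac{d(x,H)}{c^*(e)}\Big|>Cl^{1-\gamma/4}\Big]\le2\exp(-l^{\gamma/2}).
\]
\end{proposition}

\begin{proof}
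Fix $e$, and let $H_0:=\{y\,|\,y\cdot e\le0\}$ and $a(l):=\bbE[T_{H_0}(le)]$ for $l\ge0$. Since
\eqref{2.1} is invariant under translations, stationarity and Lemma \ref{L.T}(b) show that
for all $x$ and all closed half-spaces $H$ with outer normal $e$,
\begin{equation}\label{4.5}
\big|\bbE[T_H(x)]-a(d(x,H))\big|\le C,\qquad\text{and}\qquad
a(l')\le a(l)+C\ \text{ for }l'\le l.
\end{equation}
We also have $C^{-1}l-C\le a(l)\le C(1+l)$ by Lemma \ref{L.T}(a,c). We claim that
\begin{equation}\label{4.6}
|a(l)-a(l_1)-a(l-l_1)|\le Cl^{1-\gamma/4}\qquad
\text{for }l\ge1\text{ and }l_1\in[\tfrac l3,\tfrac{2l}3].
\end{equation}

We may assume that $l$ is large. Let $x:=le$, $H_1:=H_0+l_1e$, and $B:=B_{Rl}(x)$. Apply
Proposition \ref{P.fluct}, with $(R+2)l$ in place of $l$, to $T_{H_1}(x)$ and to $T_{H_0}(y)$
for the $O(l^d)$ points $y\in\bbZ^d\cap B_{Rl+1}(x)$. The exceptional events have total
probability less than $1$, so we can fix an $\omega$ outside all of them. By \eqref{4.5} and
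Lemma \ref{L.T}(a), there is $\Lambda=Cl^{1-\gamma/4}$ such that for this $\omega$,
\begin{gather*}
|T_{H_0}(x)-a(l)|\le\Lambda,\qquad|T_{H_1}(x)-a(l-l_1)|\le\Lambda,\\
T_{H_0}\le a(l_1)+\Lambda\ \text{ on }B\cap H_1,\qquad
T_{H_0}>a(l_1)-\Lambda\ \text{ on }B\setminus H_1 .
\end{gather*}
The third inequality and \eqref{3.1} give
\[
T_{H_0}(x)\le T_{H_1}(x)+a(l_1)+\Lambda+Cl^{1-\gamma}.
\]
The fourth lets us use Corollary \ref{C.comp} with $T:=T_{H_1}$, $T':=T_{H_0}$, $L:=C_4l$,
$s:=0$, and $s':=a(l_1)-\Lambda\in[0,T_{H_0}(x)]$. This gives
\[
T_{H_1}(x)\le T_{H_0}(x)-a(l_1)+\Lambda+Cl^{1-\gamma}.
\]
Together with the first two inequalities, these prove \eqref{4.6}.

The rest is a standard dyadic argument. By \eqref{4.6}, consecutive terms of the sequence
$2^{-j}a(2^j)$ differ by at most $C2^{-j\gamma/4}$. So it has a limit in $[C^{-1},C]$, which
we call $1/c^*(e)$, and $b(l):=a(l)-l/c^*(e)$ satisfies $|b(2^j)|\le C2^{j(1-\gamma/4)}$ for
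$j\ge0$. For any $l\ge3$, taking $l_1\in[\frac l3,\frac{2l}3]$ to be a power of $2$ in
\eqref{4.6} gives $|b(l)|\le|b(l-l_1)|+Cl^{1-\gamma/4}$. Since $l-l_1\le\frac{2l}3$, iteration
yields $|b(l)|\le C(1+l)^{1-\gamma/4}$ for all $l\ge0$. This, \eqref{4.5}, and Proposition
\ref{P.fluct} prove the desired estimate.

Finally, let $H:=\{y\,|\,y\cdot e\le-l\}$ and $H':=\{y\,|\,y\cdot e'\le-l\}$ with
$e,e'\in\bbS^{d-1}$. Points of $H'\cap B_{Rl}(0)$ are within distance $Rl|e-e'|$ of $H$, so
\eqref{3.1} gives
\[
T_H(0)\le T_{H'}(0)+Cl|e-e'|+Cl^{1-\gamma}.
\]
Taking expectations, dividing by $l$, and letting $l\to\infty$, we get
$1/c^*(e)\le1/c^*(e')+C|e-e'|$. Hence $c^*$ is Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{T.1}}\label{S5}

Let $c^*$ be from Proposition \ref{P.half}, with minimum $c_0$ and maximum $c_1$. From now on
$A\ne\emptyset$, constants $C$ may also depend on $A,\nu,\sigma,\theta,T_0$, and $\eps$ is
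small.

Decreasing $\nu$ weakens \eqref{1.5}, so we may assume that $\sigma<\nu<\frac\gamma8$. We may
also assume that the initial data are continuous. Indeed, after a further slight decrease of
$\nu$, they lie between two continuous functions that satisfy \eqref{1.5}, and by the
comparison principle it suffices to treat the two corresponding solutions.

We return to the variables of \eqref{1.1}. Let $u(t,x):=u_\eps(\eps t,\eps x,\omega)$ and
\[
\tilde A:=\eps^{-1}A,\qquad D:=\eps^{\nu-1},\qquad\varrho:=\eps^{\sigma-1},
\]
so that $1\ll D\ll\varrho$. With $h(e):=\sup_{y\in\tilde A}y\cdot e$, the limiting arrival time
is
\[
\Phi(x):=\max_{e\in\bbS^{d-1}}\frac{(x\cdot e-h(e))_+}{c^*(e)} .
\]
This function is convex and $c_0^{-1}$-Lipschitz, and
$c_1^{-1}d(x,\tilde A)\le\Phi(x)\le c_0^{-1}d(x,\tilde A)$. By \eqref{1.3}, we have
$\eps^{-1}\Theta^{A,c^*}(\eps t)=\{\Phi<t\}$ for $t>0$. So we must show that
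\begin{equation}\label{5.1}
\{\Phi<t\}^0_\varrho\subseteq\{u(t,\cdot)\ge\theta\}\subseteq B_\varrho(\{\Phi<t\})
\qquad\text{for all }t\in[C_0,\eps^{-1}T_0].
\end{equation}
We will prove each inclusion outside an event of probability at most
$C\eps^{-d}\exp(-\eps^{-\gamma/4})$. This suffices because $2\sigma<\frac\gamma4$.

\subsection{The Upper Bound}
For $z\in\bbZ^d$, pick $e_z$ at which the maximum defining $\Phi(z)$ is attained, and let
$H_z:=\{y\,|\,y\cdot e_z\le h(e_z)+D\}$. Then $H_z\supseteq B_D(\tilde A)$ and
$d(z,H_z)/c^*(e_z)\ge\Phi(z)-CD$.

Let $u(t,x)\ge\theta$ with $0<t\le\eps^{-1}T_0$. Lemma \ref{L.comp} with $L:=\eps^{-1}T_0$,
$w:=u$, $\omega'=\omega$, and $s:=0$ shows that
\begin{equation}\label{5.2}
T_S(x)\le t+CD\qquad\text{for every }S\supseteq B_D(\tilde A).
\end{equation}
Taking $S:=B_D(\tilde A)$ and using Lemma \ref{L.T}(c), we see that all such $x$ lie in a
fixed ball $B$ of radius $C\eps^{-1}$ centered at the origin. By Proposition \ref{P.half}
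with $l:=C\eps^{-1}$, outside an event of probability at most
$C\eps^{-d}\exp(-\eps^{-\gamma/2})$ we have
\[
T_{H_z}(z)\ge\Phi(z)-CD\qquad\text{for all $z\in\bbZ^d$ with $d(z,B)\le1$.}
\]
Choosing $z$ with $|z-x|\le1$, and $S:=H_z$ in \eqref{5.2}, we get $\Phi(x)\le t+CD$.

If $\Phi(x)\ge t$, let $y$ be the point of the closure of $\tilde A$ nearest to $x$. Convexity
gives $\Phi(y+\lambda(x-y))\le\lambda\Phi(x)$ for $\lambda\in[0,1]$, so
\[
d(x,\{\Phi<t\})\le\Big(1-\frac t{\Phi(x)}\Big)|x-y|\le c_1(\Phi(x)-t)\le CD<\varrho .
\]
This proves the second inclusion in \eqref{5.1}.

\subsection{The Lower Bound}
Let $S:=\tilde A^0_{2D}$. Then $\tilde A\subseteq B_{CD}(S)$, because contracting $A$ toward a
fixed interior point by a factor $1-C\eps^\nu$ maps it into $A^0_{2\eps^\nu}$. The main step is
to show that with the required probability,
\begin{equation}\label{5.3}
T_S(x)\le\Phi(x)+CD\qquad\text{whenever }\Phi(x)\le\eps^{-1}T_0 .
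\end{equation}

Let $l:=\eps^{-1/2}$ and $r:=\eps^{-3/4}\le D$, and define
\[
\psi(x):=\min_{y\in\bbR^d}\Big\{\Phi(y)+\frac{|x-y|^2}{2r}\Big\},\qquad
Z:=\{z\in\bbZ^d\,|\,\psi(z)\le2\eps^{-1}T_0\}.
\]
For $z\in Z$, let $y_z$ be the minimizer in $\psi(z)$ and let $p_z:=(z-y_z)/r$. As $\Phi$ is
Lipschitz, we have $|z-y_z|\le Cr$ and $\Phi(z)-Cr\le\psi(z)\le\Phi(z)$. In particular, $Z$ has
at most $C\eps^{-d}$ points. Using $y_z$ as a competitor in $\psi(x)$ gives
\begin{equation}\label{5.4}
\psi(x)\le\psi(z)+p_z\cdot(x-z)+\frac{|x-z|^2}{2r}\qquad\text{for all }x.
\end{equation}

Call $z\in Z$ \emph{terminal} if $\Phi(y_z)=0$. Then $d(z,S)\le Cr+CD$, and so
\begin{equation}\label{5.5}
T_S(z)-\psi(z)\le CD\qquad\text{for terminal }z.
\end{equation}
Now let $z\in Z$ be non-terminal. Since $y_z$ is a minimizer and $\Phi$ is convex, $p_z$ is a
subgradient of $\Phi$ at $y_z$. As $\Phi=0$ on $\tilde A$, it follows that
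\begin{equation}\label{5.6}
0<\Phi(y_z)\le p_z\cdot(y_z-y)\qquad\text{for all }y\in\tilde A .
\end{equation}
So $p_z\ne0$, and we let $n_z:=p_z/|p_z|$. Taking the infimum over $y$ in \eqref{5.6} gives
\begin{equation}\label{5.7}
\Phi(y_z)\le|p_z|\,(y_z\cdot n_z-h(n_z))\le|p_z|\,c^*(n_z)\,\Phi(y_z),
\end{equation}
and therefore $|p_z|\ge1/c^*(n_z)$.

The half-spaces $G_z:=\{x\,|\,(x-z)\cdot n_z\le-l\}$ are deterministic. So by Proposition
\ref{P.half}, outside an event of probability at most $C\eps^{-d}\exp(-\eps^{-\gamma/4})$ we
have
\[
T_{G_z}(z)\le\frac l{c^*(n_z)}+Cl^{1-\gamma/4}\qquad\text{for all non-terminal }z\in Z.
\]
Assume this, and fix a non-terminal $z$. By \eqref{3.1} and Lemma \ref{L.T}(a), there is
$z'\in\bbZ^d$ within distance $1$ of $G_z\cap B_{Rl}(z)$ such that
\[
T_S(z)\le T_S(z')+\frac l{c^*(n_z)}+Cl^{1-\gamma/4}.
\]
On the other hand, \eqref{5.4}, $|p_z|\ge1/c^*(n_z)$, and $l^2/r=l^{1/2}$ give
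\[
\psi(z')\le\psi(z)-\frac l{c^*(n_z)}+Cl^{1/2}.
\]
Hence $z'\in Z$, and
\[
\psi(z')\le\psi(z)-\frac l{2c_1},\qquad
(T_S-\psi)(z)\le(T_S-\psi)(z')+Cl^{1-\gamma/4}.
\]
Since $\psi\ge0$, repeating the step $z\mapsto z'$ leads from any $z\in Z$ to a terminal point
in at most $C(\eps l)^{-1}$ steps. So \eqref{5.5} yields
\[
T_S(z)-\psi(z)\le CD+C\eps^{-1}l^{-\gamma/4}=CD+C\eps^{\gamma/8-1}\le CD
\qquad\text{for all }z\in Z.
\]
Each $x$ in \eqref{5.3} is within distance $1$ of $Z$, so \eqref{5.3} follows.

It remains to pass from $T_S$ to $u$. Let $t_*:=C_2(\theta^*)^{1-m_1}$. Since
$u(0,\cdot)\ge1-\theta_1$ on $B_D(S)$ and $D>R_0+6Mt_*$, Lemma \ref{L.heat} gives
$u(t_*,\cdot)\ge u_{0,S}$. With $C_0:=t_*+C_3(1-\theta)^{1-m_1}$, the comparison principle and
Lemma \ref{L.T}(e) show that
\begin{equation}\label{5.8}
u(t,x)\ge\theta\qquad\text{whenever }t\ge T_S(x)+C_0 .
\end{equation}

Now let $t\in[C_0,\eps^{-1}T_0]$ and $x\in\{\Phi<t\}^0_\varrho$. For each $e\in\bbS^{d-1}$ we
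have $\Phi(x+\varrho e)<t$, and so
\[
x\cdot e+\varrho<h(e)+c^*(e)t .
\]
If $t\le\frac\varrho{2c_1}$, this implies $B_{\varrho/2}(x)\subseteq\tilde A$, so $x\in S$ and
$T_S(x)=0$. If $t>\frac\varrho{2c_1}$, it implies $\Phi(x)\le t-\frac\varrho{2c_1}$, and then
\eqref{5.3} and $D\ll\varrho$ give $T_S(x)\le t-C_0$. In either case $u(t,x)\ge\theta$ by
\eqref{5.8}. This proves the first inclusion in \eqref{5.1}, and with it Theorem
\ref{T.1}.\qed

\begin{thebibliography}{99}

\bibitem{AC}
S.~Armstrong and P.~Cardaliaguet,
{\it Stochastic homogenization of quasilinear Hamilton-Jacobi equations and geometric motions},
J. Eur. Math. Soc. {\bf 20} (2018), 797--864.

\bibitem{ACS}
S.~Armstrong, P.~Cardaliaguet, and P.~E.~Souganidis,
{\it Error estimates and convergence rates for the stochastic homogenization of
Hamilton-Jacobi equations},
J. Amer. Math. Soc. {\bf 27} (2014), 479--540.

\bibitem{AW}
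D.~G.~Aronson and H.~F.~Weinberger,
{\it Multidimensional nonlinear diffusion arising in population genetics},
Adv. Math. {\bf 30} (1978), 33--76.

\bibitem{CDI}
I.~Capuzzo-Dolcetta and H.~Ishii,
{\it On the rate of convergence in homogenization of Hamilton-Jacobi equations},
Indiana Univ. Math. J. {\bf 50} (2001), 1113--1129.

\bibitem{CL}
M.~G.~Crandall and P.-L.~Lions,
{\it Two approximations of solutions of Hamilton-Jacobi equations},
Math. Comp. {\bf 43} (1984), 1--19.

\bibitem{FM}
P.~C.~Fife and J.~B.~McLeod,
{\it The approach of solutions of nonlinear diffusion equations to travelling front solutions},
Arch. Ration. Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{FI}
J.~Fischer and J.~Ingmanns,
{\it Quantitative homogenization of forced geometric motions through random fields of obstacles},
preprint, 2026, arXiv:2603.12179.

\bibitem{GG}
J.~Gravner and D.~Griffeath,
{\it Random growth models with polygonal shapes},
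Ann. Probab. {\bf 34} (2006), 181--218.

\bibitem{K}
H.~Kesten,
{\it On the speed of convergence in first-passage percolation},
Ann. Appl. Probab. {\bf 3} (1993), 296--338.

\bibitem{LZ}
J.~Lin and A.~Zlato\v s,
{\it Stochastic homogenization for reaction-diffusion equations},
Arch. Ration. Mech. Anal. {\bf 232} (2019), 813--871.

\bibitem{Mo}
J.-J.~Moreau,
{\it Proximit\'e et dualit\'e dans un espace hilbertien},
Bull. Soc. Math. France {\bf 93} (1965), 273--299.

\bibitem{ZZ1}
Y.~P.~Zhang and A.~Zlato\v s,
{\it Long time dynamics for combustion in random media},
Arch. Ration. Mech. Anal. {\bf 243} (2022), 33--94; arXiv:2008.02391.

\bibitem{ZZ2}
Y.~P.~Zhang and A.~Zlato\v s,
{\it Quantitative homogenization for combustion in random media},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire {\bf 41} (2024), 853--876; arXiv:2107.12174.

\bibitem{Z}
A.~Zlato\v s,
{\it Propagation of reactions in inhomogeneous media},
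Comm. Pure Appl. Math. {\bf 70} (2017), 884--949.

\end{thebibliography}

\end{document}
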